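\documentclass[11pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}
\title{Interlacing in the Unit Disc for All Dedekind Eta Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a quotient of two Lambert series formed from the $k$-th power of Euler's product. For every positive integer $k$ and every $0<q<1$, we prove that its zeros and poles in the closed unit disc are simple, negative and strictly interlacing. Raghava proved this for $k=3$, the only power to which total positivity applies. Our theorem contains his conjecture on the zeros of the denominator for general $k$. It follows that no root-of-unity average of odd order has a pole in $0<q<1$. We also answer his question on the mean of the quotient over the unit circle as $q\to1$. The main tool is an exact saddle-point formula with positive real part.
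\end{abstract}

\section{Introduction}
\subsection{The quotient and the interlacing theorem}
Let $\Phi(x)=\prod_{n\ge1}(1-x^n)$. For integers $k\ge1$, $a\ge2$ and for $0<q<1$, Raghava \cite{R} considers
\[
N(z)=\sum_{m\ge0}z^mq^{am+1}\Phi(q^{am+1})^k,\qquad
D(z)=\sum_{m\ge0}z^mq^{am+a}\Phi(q^{am+a})^k,\qquad J=\frac ND .
\]
Both series converge for $|z|<q^{-a}$ and continue meromorphically as Lambert series. His main theorem says that for $k=3$ the zeros and poles of $J$ are simple, negative and interlacing. He conjectures that for every $k\ge1$ and every $q$, all zeros of $D$ in $|z|\le1$ are negative and simple \cite[Conjecture 9.4]{R}.

\paragraph{Interlacing for every power of Euler's product.}
We prove this conjecture, together with interlacing. For all $k$, $a$ and $q$, the zeros $-v_i$ of $N$ and $-u_i$ of $D$ in the closed unit disc are simple and negative, and
\[
0<v_1<u_1<v_2<u_2<\cdots\le1 .
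\]
The weights $w_i=\Res_{z=-u_i}J(z)/z$ are positive. Theorem~\ref{thm:main} shows more generally that the zeros move strictly monotonically when the sampling points are shifted. For $k\ne3$ the disc cannot be replaced by the plane (Proposition~\ref{prop:sharp}).

\subsection{Averages and limits}
Put $T=J(0)$ and $W_d(q)=d^{-1}\sum_{\omega^d=1}J(\omega)$. For every $k$ and every odd $d$, the average $W_d$ is real analytic on all of $(0,1)$ (Corollary~\ref{cor:av}). Theorem~\ref{thm:limit} gives, for every $k$,
\begin{equation}\label{eq:double}
\lim_{q\to1^-}\ \lim_{d\to\infty}W_d(q)=\frac{a\sin(\pi/a)}{\pi(a-1)},
\end{equation}
where $q$ avoids the zeros of $D(-1)$. This answers the question which closes \cite{R}. Both statements were proved there for $k=3$.

\subsection{Relation to earlier work}
The family of shifted series used below, and its Poisson expansion, come from \cite{R}. On circles these series are Zak transforms. Uniqueness of the zero of the Zak transform is known for totally positive kernels, by work of Kloos and St\"ockler \cite{KS}, Kloos \cite{Kl}, and Vinogradov and Ulitskaya \cite{VU}. Janssen \cite{Ja} proved it for even superconvex kernels. See \cite[Appendix]{SZ} for a recent overview. Our kernel is one-sided, and it is totally positive only for $k=3$ \cite[Proposition 9.2]{R}.

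We replace total positivity by estimates that are uniform in $k$. For fine sampling we compare the two halves of the Poisson expansion, as in the Hermite--Biehler theorem \cite[Chapter VII]{Le}. This needs a lower bound for the Laplace transform, supplied by Theorem~\ref{thm:H}. Its proof uses the integration by parts familiar from van der Corput's first-derivative test, on a contour through the saddle point. For coarse sampling a few terms of the power series dominate, in the spirit of Hutchinson \cite{Hu}. A winding-number argument combines the estimates.

\subsection{Background and notation}
Write $q^a=e^{-t}$ and $Y=\pi/t$. Let $F(v)=\Phi(e^{-v})^k$ for $v>0$ and $F(v)=0$ for $v\le0$, and put $G(v)=e^{-v}F(v)$. The transformation
\begin{equation}\label{eq:eta}
\Phi(e^{-v})=(2\pi/v)^{1/2}e^{v/24-\pi^2/(6v)}\Phi(e^{-4\pi^2/v})\qquad(\re v>0)
\end{equation}
\cite[Theorem 3.1]{Ap} shows that $F$ is smooth on $\RR$. For real $x$ define
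\[
A_x(z)=\sum_{m\in\ZZ}z^mG(t(m+x)),\qquad L(s)=\int_0^\infty e^{-sv}F(v)\,dv .
\]
Then $N=A_{1/a}$, $D=A_1$ and $A_{x-1}=zA_x$. We always write $s=\sigma+iy$ with $\sigma>0$, and $\alpha=\arg s$. Poisson summation \cite[Proposition 4.4]{R} gives
\begin{equation}\label{eq:poisson}
t\,e^{-(s-1)tx}A_x\bigl(e^{-(s-1)t}\bigr)=\sum_{n\in\ZZ}e^{2\pi inx}L(s+2inY).
\end{equation}
Sections~\ref{sec:saddle}--\ref{sec:series} prove the following two statements for every $t>0$.
\begin{itemize}
\item[(A)] For $0<r\le1$, all real zeros of $x\mapsto A_x(-r)$ are simple.
\item[(B)] For real $x$, the only possible zero of $A_x$ on $|z|=1$ is a simple zero at $-1$.
\end{itemize}
Decimal bounds are rounded in the safe direction.

\section{The saddle point}\label{sec:saddle}
We have $F'/F=k\ell$, where $\ell(v)=\sum_{n\ge1}\sigma_1(n)e^{-nv}$ and $\sigma_1$ is the sum of divisors. Put
\[
\cK=\frac{\ell\ell''}{\ell'^2}-1,\qquad U=\{v\ne0:\ |\im v|\le\min(\re v,\pi/2)\}.
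\]

\begin{lemma}\label{lem:K}
On $U$ we have $\ell\ell'\ne0$, and on $\partial U\setminus\{0\}$ we have $\re\ell<0$. For $v\in U$ with $\im v\le0$,
\begin{equation}\label{eq:K}
0\le\re\cK\le\tfrac12,\qquad 0\le\im\cK\le0.28 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: $\re v\le5/2$.} Put $\theta=4\pi^2/v$. Then $\re\theta\ge11.3$ and $|\theta|\le\sqrt2\re\theta$, so $\varepsilon:=|\theta|^2e^{-\re\theta}<0.00317$. By \eqref{eq:eta},
\begin{equation}\label{eq:ell}
96\pi^2\ell(v)=\theta^2-12\theta+4\pi^2-24\theta^2\ell(\theta).
\end{equation}
Define $\ell_0$ and $\cK_0$ by omitting the last term. Differentiation gives $\ell^{(j)}=(1-\delta_j)\ell_0^{(j)}$ for $j=0,1,2$. Here $\delta_j$ is the sum over $n$ of $\sigma_1(n)e^{-n\theta}$ times, respectively,
\[
\frac{24\theta^2}{\theta^2-12\theta+4\pi^2},\qquad
\frac{12\theta(2-n\theta)}{\theta-6},\qquad
\frac{4\theta(n^2\theta^2-6n\theta+6)}{\theta-4}.
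\]
Factoring the quadratics gives $|\delta_0|\le0.86\varepsilon$, $|\delta_1|\le1.87\varepsilon$ and $|\delta_2|\le4.01\varepsilon$. Hence $\ell\ell'\ne0$ and $|\cK-\cK_0|\le9\varepsilon|1+\cK_0|$. Explicitly,
\[
\cK_0=\frac12-\frac v6+\Bigl(\frac{\pi^2}{18}-\frac12\Bigr)(\zeta^{-2}-1),\qquad \zeta=1-\frac{3v}{2\pi^2}.
\]

Let $v=\eta(1-i)$ with $0<\eta\le\pi/2$. The last term of $\cK_0$ has modulus at most $0.032\eta$ and negative imaginary part. Thus $|1+\cK_0|\le3/2$. Since $\re\theta=2\pi^2/\eta\ge4\pi$, we get $|\cK-\cK_0|\le0.01\eta$, and \eqref{eq:K} follows. Also $\re\theta^2=0$, so $\re\ell<0$ by \eqref{eq:ell}.

Let $\im v=-\pi/2$ and $\pi/2\le\re v\le5/2$. Then $1.57\le|\zeta|^{-2}\le2.27$ and $34^\circ\le2\arg\zeta\le43^\circ$. This gives $0.09\le\re\cK_0\le0.29$ and $0.18\le\im\cK_0\le0.22$. As $|\cK-\cK_0|\le0.043$, again \eqref{eq:K} holds.

\emph{Step 2: $\re v\ge5/2$.} Put $u=e^{-v}$ and $r=|u|<1/12$. The power series show that $\ell\ell'\ne0$ and $\cK=uP_1/P_2^2$, where
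\[
|P_1-3-16u-75u^2|\le240r^3,\qquad |P_2-1-6u-12u^2|\le32r^3 .
\]
On the lower boundary $u=ir$, and
\[
3-95r^2\le\re P_1\le3-55r^2,\quad 14r\le\im P_1\le18r,
\]
\[
1-15r^2\le\re P_2\le1,\quad 5.7r\le\im P_2\le6.3r.
\]
Hence $|P_1|\le3.1$, $|P_2|\ge1$ and $0\le\arg P_1\le2\arg P_2\le\pi/2$. So $\cK$ lies in the first quadrant and $|\cK|<0.26$. On the whole horizontal part of $\partial U$ we have $r\le e^{-\pi/2}$ and $\re\ell\le-3r^2+\sum_{j\ge1}(4j)^2r^{4j}<0$.

The function $\cK$ is bounded and holomorphic on $U$, and real on the real axis. The maximum principle extends \eqref{eq:K} from the boundary.
\end{proof}

In $U$, the function $\ell$ tends to $\infty$ at $0$ and to $0$ at $\infty$. By Lemma~\ref{lem:K}, it maps the component of $\{v\in U:\re\ell>0\}$ containing $(0,\infty)$ properly and locally injectively onto the right half-plane. This map is therefore conformal. Define the saddle point $V(s)$ by $k\ell(V(s))=s$, and put
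\[
\chi(s)=-sV'(s)=-\frac{\ell}{\ell'}(V(s)),\qquad
\kappa(s)=-\frac{s\chi'(s)}{\chi(s)}=\cK(V(s)),\qquad \psi(s)=-\im V(s).
\]
For $y\ge0$ we have $\im V\le0$, so $\kappa$ satisfies \eqref{eq:K}.

\begin{lemma}\label{lem:chi}
Let $y\ge0$.
\begin{enumerate}
\item Along rays from $0$, both $|\chi|$ and $\arg\chi$ are nonincreasing, and $|s|^{1/2}|\chi|$ is nondecreasing. Also $|\chi|\le1$ and $-\alpha/2\le\arg\chi\le0$.
\item As $y$ increases, $|\chi|$ is nonincreasing and $\re(s\chi)$ is nondecreasing.
\item $\psi(s)\ge2\sin(\alpha/2)\,\chi(|s|)$ and $\psi(s)\ge(\alpha-\alpha^3/9)|\chi(s)|$.
\item If $k\ge2$, then $\chi(1)\ge5/9$, and $\chi(\sigma)\ge0.64\,\sigma^{-1/2}$ for $\sigma\ge5/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integrate $d\log\chi=-\kappa\,d\log s$ along rays and arcs, and note that $\chi\to1$ as $s\to0$.

(ii) The maximum principle in the first quadrant gives $\arg\kappa\le\alpha$ and $\im\kappa\le0.56\alpha/\pi$. Thus $\partial_y\log|\chi|=\im(\kappa/s)\le0$. By (i), $\partial_y\re(s\chi)=-\im(\chi(1-\kappa))\ge0$.

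(iii) We have $\psi(s)=\int_0^\alpha\re\chi(|s|e^{i\theta})\,d\theta$ and $\partial_\theta\log|\chi|=\im\kappa$. So the integrand is at least $\cos(\theta/2)$ times each of $\chi(|s|)$ and $|\chi(s)|e^{-0.28(\alpha^2-\theta^2)/\pi}$. Now use $0.56/(3\pi)+1/24<1/9$.

(iv) By \eqref{eq:ell}, at $v=1.42$ we have $\ell>0.5$ and $-\ell/\ell'>0.56$. At $v=1$ we have $\ell>1.18$ and $-\ell/\ell'>0.425$. By (i), $\chi(1)>0.56$ and $\chi(2.36)>0.425$. The second claim follows from (i) again.
\end{proof}

\section{The Laplace transform in the right half-plane}
Define
\[
\Lambda(s)=sV(s)-k\log\Phi(e^{-V(s)}),\qquad H(s)=s\,e^{\Lambda(s)}L(s),\qquad
\phi_s(w)=\int_0^w s\chi(se^{-u})(1-e^{-u})\,du .
\]
Then $\Lambda'=V$, and so $\partial_y\re\Lambda=\psi$.

\begin{theorem}\label{thm:H}
For $\sigma>0$,
\begin{equation}\label{eq:H}
H(s)=1+\int_{-\infty}^\infty\frac{1-e^{-\phi_s(w)}}{4\sinh^2(w/2)}\,dw .
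\end{equation}
Moreover $\re H(s)\ge H(\sigma)>1$ and $|H(s)|\le|s|H(\sigma)/\sigma$. In particular $L$ has no zero in the right half-plane.
\end{theorem}

\begin{proof}
The path $v=V(se^{-w})$, $w\in\RR$, runs from $0$ to $\infty$ in $U$. The function $e^{-sv}\Phi(e^{-v})^k$ decays at both ends of $U$, so we may move the integral for $L$ to this path. On it $k\ell(v)=se^{-w}$ and $dv=\chi(se^{-w})\,dw$. Hence
\[
H(s)=\int_\RR e^{-\phi_s(w)}s\chi(se^{-w})\,dw=\int_\RR\frac{d(1-e^{-\phi_s(w)})}{1-e^{-w}} .
\]
By Lemma~\ref{lem:chi}, $\re\phi_s\ge\phi_\sigma\ge0$, and $\phi_\sigma\to\infty$ as $w\to\pm\infty$. Since $\phi_s(w)=O(w^2)$ at $0$, integration by parts gives \eqref{eq:H}, and the lower bound follows. The upper bound follows from the first integral and $|\chi(se^{-w})|\le\chi(\sigma e^{-w})$.
\end{proof}

\begin{lemma}\label{lem:H}
If $k\ge2$ and $\sigma\ge1$, then $|H(s)|\ge2$ and $|H'(s)|\le\frac53|\chi(s)|$.
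\end{lemma}

\begin{proof}
We may assume $y\ge0$. Put $\nu=5/9$ and $\varphi(w)=w+e^{-w}-1$. By Lemma~\ref{lem:chi}, $\re(s\chi(se^{-u}))\ge\nu\min(1,e^{u/2})$. Thus $\re\phi_s(w)$ is at least $\nu\varphi(w)$ for $w>0$, and at least $4\nu(\cosh(w/2)-1)$ for $w<0$. Inserting this in \eqref{eq:H} and integrating by parts gives
\begin{align*}
\re H&\ge1+\nu\int_0^\infty e^{-w-\nu\varphi(w)}dw+\nu\int_0^\infty e^{-w/2-4\nu(\cosh(w/2)-1)}dw\\
&=1+\sum_{j\ge1}\frac{\nu^j}{(\nu+1)\cdots(\nu+j)}+\frac{4\nu e^{4\nu}K_1(4\nu)-1}2>1+0.44+0.56,
\end{align*}
where $K_1$ is the modified Bessel function.

Next differentiate $H=e^\Lambda\int e^{-sv}k\ell F\,dv$ and use the same path. This gives
\[
H'(s)=-\int_\RR I\phi_s'e^{-\phi_s}\,dw=-\int_\RR e^{-\phi_s}\,dI,\qquad I(w)=\frac{V(se^{-w})-V(s)}{e^w-1}.
\]
With $n(x)=\chi(s/x)/x$ we have $I(w)=\int_0^1n(1+u(e^w-1))\,du$. The same average of $|n|/|\chi(s)|$ is
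\[
I_1(w)=\frac{W(w)}{e^w-1},\qquad W(w)=\int_0^w\Bigl|\frac{\chi(se^{-u})}{\chi(s)}\Bigr|\,du .
\]
Now $xn'=-(1-\kappa)n$, and $|1-\kappa|\le1.147(1-\re\kappa)$ by \eqref{eq:K}. Hence $I_1$ decreases and $|I'|\le-1.147|\chi(s)|I_1'$.

Let $I_0(w)=w/(e^w-1)$ and define $w^*$ by $I_0(w^*)=I_1(w)$. Then $w^*$ increases with $w$ and has the sign of $w$. We claim that $\re\phi_s(w)\ge\nu\varphi(w^*)$. For $w>0$ we have $W\ge w$, so $0\le w^*\le w$, which proves the claim. For $w<0$ we have $w\le W<0$, so $I_1(w)\le I_0(W)$ and $W\le w^*\le0$. For $u<0$, Lemma~\ref{lem:chi}(i) gives $0\le\arg(s\chi(se^{-u}))\le\arg(s\chi(s))$, whence $\re(s\chi(se^{-u}))\ge\nu W'(u)$. Therefore
\[
\re\phi_s(w)\ge\nu\int_w^0(e^{-W(u)}-1)W'(u)\,du=\nu\varphi(W(w))\ge\nu\varphi(w^*).
\]
It follows that $|H'|\le1.147|\chi|\int e^{-\nu\varphi}|dI_0|$. Since $-I_0'=\varphi/(4\sinh^2(w/2))$, this integral is the derivative in $\nu$ of
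\[
1+\int_\RR\frac{1-e^{-\nu\varphi}}{4\sinh^2(w/2)}\,dw=\nu\int_\RR e^{-\nu\varphi}dw=\Gamma(1+\nu)e^\nu\nu^{-\nu}.
\]
At $\nu=5/9$ the derivative is less than $1.451$, and $1.147\cdot1.451<5/3$.
\end{proof}

For $k\ge2$ put $\Lambda_*=\Lambda$. For $k=1$ put $\Lambda_*=2b\sqrt s$ with $b=\pi/\sqrt6$. In both cases let $H_*=se^{\Lambda_*}L$, $V_*=\Lambda_*'$, $\chi_*=-sV_*'$ and $\psi_*=-\im V_*$.

\begin{lemma}\label{lem:star}
Let $k\ge1$, $\sigma\ge1$ and $y\ge0$.
\begin{enumerate}
\item $|H_*'/H_*|\le|\chi_*|\le1$ and $\psi_*\ge|\chi_*|\sin\alpha$, and $|\chi_*|$ is nonincreasing in $y$.
\item If $y\ge5\sigma/2$, then $\psi_*\ge|\chi_*|$ and $\psi_*\ge1.28|s|^{-1/2}\sin(\alpha/2)$. Moreover $|H_*'(s')|\le\frac56|\chi_*(s')H_*(s)|$ for $s'=\sigma+iy'$ with $y'\ge y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge2$ use Lemmas~\ref{lem:chi} and~\ref{lem:H}. The function $\alpha-\alpha^3/9$ is at least $\sin\alpha$, and exceeds $1$ when $\tan\alpha\ge5/2$.

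For $k=1$ we have $\chi_*=b/(2\sqrt s)$ and $\psi_*=2\sin(\alpha/2)|\chi_*|$, with $1.28<b<1.29$. Glasser's formula \cite{Gl}, \cite[Proposition 4.2]{R} reads
\[
L(s)=\sqrt2\,\pi\,p^{-1/2}e^{-2b\sqrt p}\,\frac{1-e^{-8b\sqrt p}}{1+e^{-12b\sqrt p}},\qquad p=s-\frac1{24}.
\]
Thus $H_*=\sqrt2\,\pi s^{1/2}e^{\varepsilon(s)}$, where $\varepsilon$ is the sum of $\frac12\log(s/p)$, $2b(\sqrt s-\sqrt p)$ and the logarithm of the fraction. These terms have moduli at most $0.022$, $0.055$ and $0.001$. After applying $s\,d/ds$ the bounds are $0.022$, $0.028$ and $0.001$. So $|\varepsilon|<0.08$ and $|H_*'/H_*|\le0.56/|s|$, which gives the remaining claims.
\end{proof}

\section{Estimates from Poisson summation}
Put $\vartheta(y)=\re\sqrt{1+iy}$. Then $\vartheta'(y)=\frac12|1+iy|^{-1/2}\sin(\frac12\arctan y)$. Hence $y\vartheta'(y)$ increases, while $\vartheta'$ decreases for $y\ge\sqrt3$. Define
\[
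X_0(y,y')=2.56\,(\vartheta(y')-\vartheta(y)),\quad B(X)=\bigl(1+\tfrac56X\bigr)e^{-X},\quad
\Omega(y,y')=\frac{|1+iy|}{|1+iy'|}B(X_0(y,y')).
\]
Let $\sigma\ge1$ and $y'\ge y\ge5\sigma/2$, and put $X(y,y')=\int_y^{y'}\psi_*(\sigma+i\eta)\,d\eta$. With $s'=\sigma+iy'$, Lemma~\ref{lem:star}(ii) gives
\begin{equation}\label{eq:ratio}
X\ge X_0\Bigl(\frac y\sigma,\frac{y'}\sigma\Bigr),\qquad
\Bigl|\frac{H_*(s')}{H_*(s)}\Bigr|\le1+\tfrac56X,\qquad
\Bigl|\frac{L(s')}{L(s)}\Bigr|\le\Bigl|\frac s{s'}\Bigr|B(X).
\end{equation}
We need four sums over $n\ge1$, in which $m=2n+1$. The table lists upper bounds. The terms decrease, and the remainders are bounded by the integral test, with the substitution $y=2\vartheta\sqrt{\vartheta^2-1}$ in the last three rows.
\[
\begin{array}{c|l|l|c|c}
&\text{$n$-th term}&\text{first four terms}&\text{remainder}&\text{sum}\\\hline
S_1&me^{-3.5(\sqrt m-1)}&.232,\ .067,\ .023,\ .009&.010&.341\\
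S_2&B(X_0(\frac52,\frac52m))&.408,\ .152,\ .062,\ .028&.038&.69\\
S_3&\Omega(\frac52,2\pi n-\frac52)+\Omega(\frac52,2\pi n)&.805,\ .097,\ .020,\ .006&.006&.94\\
S_4&\Omega(\pi,m\pi)(X_0(\pi,m\pi)+3)&.596,\ .147,\ .044,\ .016&.019&.83
\end{array}
\]
For statement (A) we write
\begin{equation}\label{eq:par}
r=e^{-(\sigma-1)t},\qquad s=\sigma+iY,\qquad \cN=2Y\sin(\alpha/2)\,\chi(|s|).
\end{equation}

\begin{proposition}\label{prop:A1}
If $\tan\alpha\ge5/2$ or $\cN\ge7/4$, then $x\mapsto A_x(-r)$ has exactly one zero modulo $1$, and this zero is simple.
\end{proposition}

\begin{proof}
By \eqref{eq:poisson}, $r^xA_x(-r)$ is a nonzero multiple of
\[
\cos(\pi x+\theta_1)+\sum_{m=3,5,\dots}\epsilon_m\cos(\pi mx+\theta_m),\qquad \epsilon_m=\Bigl|\frac{L(\sigma+imY)}{L(\sigma+iY)}\Bigr| .
\]
It suffices to show that $\sum m\epsilon_m\le0.92$. Indeed, a multiple zero would then give $1\le0.92^2+(0.92/3)^2$, which is false. This argument persists as the $\epsilon_m$ shrink to $0$, so there is one zero modulo $1$.

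If $\tan\alpha\ge5/2$, then \eqref{eq:ratio} gives $\sum m\epsilon_m\le S_2/\sin\alpha<0.75$. Otherwise $\sec\alpha<2.693$ and $\cN\ge7/4$. By Lemma~\ref{lem:chi}(i),(iii), $Y\psi(\sigma+iuY)\ge\cN u^{-1/2}$ for $u\ge1$. Theorem~\ref{thm:H} now gives $\epsilon_m\le\sec\alpha\cdot e^{-2\cN(\sqrt m-1)}$. Hence $\sum m\epsilon_m\le2.693S_1<0.92$.
\end{proof}

\begin{proposition}\label{prop:B1}
Statement \textup{(B)} holds for $t\le1$.
\end{proposition}

\begin{proof}
Here $Y\ge\pi$. By symmetry take $z=e^{-iyt}$ with $0\le y\le Y$. Write $s_y=1+iy$.

\emph{Step 1: $y\le5/2$.} By Lemma~\ref{lem:star}(i),
\[
\partial_y\log|L(s_y)|\le1-\sin\alpha-y/|s_y|^2=\partial_y\bigl(y-|s_y|-\log|s_y|\bigr).
\]
The last function in brackets first increases and then decreases, and it is smaller at $5/2$ than at $0$. Hence $|L(s_y)|\ge|L(s_{5/2})|$. By \eqref{eq:ratio}, the terms of \eqref{eq:poisson} with $n\ne0$ have total modulus at most $S_3|L(s_{5/2})|$. So $A_x(z)\ne0$.

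\emph{Step 2: $5/2\le y\le Y$.} The right side of \eqref{eq:poisson} is
\[
E(y)+e^{-2\pi ix}\,\overline{E(2Y-y)},\qquad E(\eta)=\sum_{n\ge0}e^{2\pi inx}L(s_{\eta_n}),\quad \eta_n=\eta+2nY .
\]
We show that $|E(\eta)|<|E(y)|$ for all $\eta>y$, and that $|E|$ has negative derivative at $y$. The first fact excludes zeros with $y<Y$. The second makes a zero at $y=Y$ simple.

Put $M(\eta)=s_\eta e^{\Lambda_*(s_\eta)}$, $R(\eta)=|M(\eta)/M(y)|$ and $h=|H_*(s_y)|$. Let
\[
K(\eta)=M(\eta)E(\eta)=\sum_{n\ge0}e^{2\pi inx}\frac{M(\eta)}{M(\eta_n)}H_*(s_{\eta_n}).
\]
For $n\ge1$ and $m=2n+1$ put $X_n=X_0(\pi,m\pi)$ and $\epsilon_n=\Omega(\pi,m\pi)$. Since $X_n>2$, the bound for $S_4$ gives $\epsilon:=\sum\epsilon_n<1/6$. For $\eta\ge y$ we have $X(y,\eta_n)\ge X_n$ and $|s_y/s_{\eta_n}|\le|s_\pi/s_{m\pi}|$; in both cases the worst choice is $\eta=y=Y=\pi$. In particular $|K(y)|\ge(1-\epsilon)h$, by \eqref{eq:ratio}.

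Write $X=X(y,\eta_n)$. As $|\chi_*|\le\psi_*$, $|\chi_*|$ is nonincreasing, and $\eta_n-y\ge|s_\eta|$, we have
\[
|V_*(s_\eta)-V_*(s_{\eta_n})|\le\frac X{|s_\eta|},\qquad
\Bigl|\frac1{s_\eta}-\frac1{s_{\eta_n}}\Bigr|\le\frac1{|s_\eta|},\qquad
|H_*'(s_{\eta_n})|\le\frac{5hX}{6|s_\eta|}.
\]
Since $M'/M=i(V_*+1/s)$, the derivative of the $n$-th term of $K$ has modulus at most
\[
\frac{hR(\eta)}{|s_\eta|}\Bigl|\frac{s_y}{s_{\eta_n}}\Bigr|B(X)(X+2)\le\frac{hR(\eta)}{|s_\eta|}\,\epsilon_n(X_n+2).
\]
Now $R\ge1$, $R'=R(\psi_*+\eta/|s_\eta|^2)$ and $\eta/|s_\eta|>0.92$. Therefore
\[
|K'(\eta)|\le\tfrac56h\psi_*(s_\eta)+\frac{hR(\eta)}{|s_\eta|}(S_4-\epsilon)<(1-\epsilon)hR'(\eta)\le|K(y)|R'(\eta).
\]
As $|E|=|K|/(|M(y)|R)$, both claims follow.
\end{proof}

\section{Estimates from the power series}\label{sec:series}
Fix a real $x$, and put
\[
\lambda(u)=kt\,\ell(tu),\quad \lambda_m=\lambda(m+x),\quad b_m=F(t(m+x)),\quad
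p_m=\log\frac{b_{m+1}}{b_m}=\int_{m+x}^{m+1+x}\lambda .
\]
We set $p_m=\infty$ if $b_m=0$, and omit such terms from all sums. The numbers $p_m$ decrease to $0$. We may shift the index $m$, since $A_{x-1}=zA_x$. By \eqref{eq:K} on the real axis, the functions $\log\lambda$, $\lambda^{-1/2}$ and $1/\lambda$ are convex.

\begin{proposition}\label{prop:A2}
In the notation \eqref{eq:par}, statement \textup{(A)} holds when $\tan\alpha\le5/2$ and $\cN\le7/4$.
\end{proposition}

\begin{proof}
\emph{Step 1: a recursive inequality.} Put $\tau=\sigma t=\pi\cot\alpha>1.25$, $S=t|s|$ and $\gamma=\frac{8\pi}7\sin(\alpha/2)$. Let $c=4S/27$ and $\delta=\tau-c$, so that $c<0.4\tau$ and $\delta>0.75$. We have $-\lambda'/\lambda=t/\chi(\lambda/t)$, which is at least $\gamma$ when $\lambda=S$. By Lemma~\ref{lem:chi}(i),
\[
-\lambda'\ge\gamma\lambda\min\bigl(1,\sqrt{\lambda/S}\bigr)\ge\gamma(\lambda-c).
\]
Thus $p_m-c\le e^{-\gamma}(p_{m-1}-c)$. With $\eta=\sin(\alpha/2)<0.561$,
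\[
(e^\gamma-1)\delta=\frac{4\pi^2}7\cdot\Bigl(\frac{23}{27}-2\eta^2\Bigr)\cdot(1-\eta^2)^{-1/2}\cdot\frac{e^\gamma-1}\gamma .
\]
The logarithms of the last three factors have second derivatives in $\eta$ at most $-4.6$, $2.9$ and $1.1$. So the product is log-concave. It exceeds $4.8$ at $\alpha=0$ and at $\tan\alpha=5/2$, hence also in between. Put $P_m=p_m-\tau$ and $\mu=\delta/(\delta+4.8)$. Then $\mu\ge e^{-\gamma}$ and $\mu>0.135$, and
\begin{equation}\label{eq:rec}
P_m\le\mu(P_{m-1}-4.8)\qquad\text{whenever }P_{m-1}\ge-\delta .
\end{equation}

\emph{Step 2: the position of a zero.} Let $g_m=e^{-\tau m}b_m$, so that $g_{m+1}/g_m=e^{P_m}$. Shift the index so that $P_0\ge-0.02>P_1$. A multiple zero of $x\mapsto A_x(-r)$ would give
\begin{equation}\label{eq:two}
\sum_m(-1)^mg_m=0,\qquad \sum_m(-1)^mg_m(\lambda_m-\lambda_1)=0 .
\end{equation}
Assume this. The alternating series estimate gives $g_1\le g_0+g_2$, that is, $e^{-P_0}+e^{P_1}\ge1$. Hence $P_0<4$, and then $e^{-P_0}+e^{-0.135(4.8-P_0)}\ge1$ by \eqref{eq:rec}. The left side is convex in $P_0$, and is less than $1$ at $0.9$ and at $4$. Thus $P_0<0.9$. By \eqref{eq:rec},
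\[
P_1\le-3.9\mu,\qquad P_{-1}\ge4.65 .
\]
We show that the term $\Delta=g_0(\lambda_0-\lambda_1)$ dominates the second sum in \eqref{eq:two}.

\emph{Step 3: the terms with $m\ge2$.} Put $\rho=\lambda_1/\lambda_0$ and $\theta=e^{P_1}$. Log-convexity of $\lambda$ gives
$\rho\le p_1/p_0\le\mu+(1-\mu)c/p_0\le0.41+0.59\mu$. Therefore
\[
\frac{\theta\rho}{1-\theta}\le\frac{0.41+0.59\mu}{e^{3.9\mu}-1}<0.71,
\]
because the middle expression decreases in $\mu$. In particular $\theta(1+\rho)<1$. For $j\ge1$ we have $g_{1+j}\le g_0\theta^j/(1-\theta)$. Also $\lambda_{1+j}\ge\rho^j\lambda_1$, so $\lambda_1-\lambda_{1+j}\le(\lambda_0-\lambda_1)\rho(1+\rho)^{j-1}$. Hence each number $g_{1+j}(\lambda_1-\lambda_{1+j})$ is at most $0.71\Delta$. These numbers form a log-concave sequence, which is therefore unimodal. So their alternating sum also has modulus at most $0.71\Delta$.

\emph{Step 4: the terms with $m\le-1$.} Put $y_m=\lambda_m^{-1/2}$. Comparing $\lambda^{-1/2}$ with its chord and the extension of that chord gives $p_{m-1}\ge1/(y_{m-1}y_m)$ and $p_m\le1/(y_m(2y_m-y_{m-1}))$. Thus $y_m/y_{m-1}\le\frac12(1+p_{m-1}/p_m)$. For $m\le0$ and $P=P_{m-1}\ge4.65$ this yields
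\[
\frac{g_{m-1}\lambda_{m-1}}{g_m\lambda_m}\le e^{-P}\Bigl(1+\frac{P+0.02}{2.46}\Bigr)^2<0.081 .
\]
Convexity of $1/\lambda$ gives $\lambda_{-j}-\lambda_1\le(j+1)(\lambda_0-\lambda_1)\lambda_{-j}/\lambda_0$. So these terms contribute at most $\Delta\sum_{j\ge1}(j+1)0.081^j<0.19\Delta$. Since $0.71+0.19<1$, this contradicts \eqref{eq:two}.
\end{proof}

\begin{proposition}\label{prop:B2}
Statement \textup{(B)} holds for $t\ge1$.
\end{proposition}

\begin{proof}
Put $R=e^t\ge e$. Since $\ell(v+t)\le\ell(v)/R$, we have $p_{m-1}\ge Rp_m$. Shift the index so that $p_1\le0.77<p_0$. The function $(1-z/R)A_x(z)$ is a nonzero multiple of
\[
Z(z)=\sum_mc_mz^m,\qquad c_m=R^{-m}(b_m-b_{m-1})\ge0 .
\]
We have
\[
\frac{c_{m+1}}{c_m}=\frac{e^{p_m}-1}{R(1-e^{-p_{m-1}})}\le\rho(p_m),\qquad \rho(p):=\frac{e^p-1}{e(1-e^{-ep})}.
\]
The function $\rho$ is increasing and convex, as are its positive factors $(e^p-1)/p$ and $p/(1-e^{-ep})$. Also
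\[
\rho(0.9/e)<0.244,\qquad\rho(0.77)<0.487,\qquad\rho(0.9)<0.588 .
\]
For $j\ge1$ we have $Rb_{-j-1}/b_{-j}\le Re^{-0.77R^2}<0.0093$. Hence $\sum_{j\ge1}jc_{-j}\le1.02Rb_{-1}$. Let $z=e^{i\theta}$ with $0<\theta<\pi$, and put $u=\cos\theta$.

Suppose $p_0\le0.9$. Then $c_{m+1}\le c_m/4$ for $m\ge1$, and
\[
\sum_{m\ge1}c_m\cos m\theta\ge c_1u+c_2\bigl(2u^2-\tfrac43\bigr)\ge-c_1 .
\]
Moreover $Rb_{-1}/c_0\le R/(e^{0.77R}-1)<0.383$. So $\re Z\ge c_0(1-0.588-1.02\cdot0.383)>0$, and this bound extends to the whole circle.

Suppose $p_0>0.9$. Then $c_{m+1}\le c_m/4$ for $m\ge2$. Using $|\sin m\theta|\le m\sin\theta$, we get
\[
\sum_{m\ge2}c_m\frac{\sin m\theta}{\sin\theta}\ge2uc_2+c_3\bigl(4u^2-\tfrac{22}9\bigr)\ge-2c_2 .
\]
Also $Rb_{-1}/c_1\le R^2e^{-Rp_0}/(e^{p_0}-1)$, which is largest at $R=e$. Therefore
\[
\frac{\im Z}{c_1\sin\theta}\ge1-2\rho\bigl(\min(p_0/e,\,0.77)\bigr)-\frac{1.02\,e^{2-ep_0}}{e^{p_0}-1}.
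\]
The right side is concave on $[0.9,\,0.77e]$, exceeds $0.02$ at both endpoints, and increases afterwards. Hence $Z$ has no nonreal zero on the circle, and $Z'(-1)\ne0$. Finally $Z(1)>0$.
\end{proof}

\section{Interlacing for every power}

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $t>0$.
\begin{enumerate}
\item For $0<x\le1$, all zeros of $A_x$ in the closed unit disc are negative and simple.
\item There is a smooth function $\xi$ on $(0,1]$ with $\xi'>0$ and $\xi(0^+)=0$ such that these zeros are the numbers $-\xi^{-1}(x+j)$, where $j\ge0$ is an integer and $x+j\le\xi(1)$.
\item The zeros $-v_i$ and poles $-u_i$ of $J$ in the closed unit disc are simple and satisfy $0<v_1<u_1<v_2<u_2<\cdots$. The weights $w_i$ are positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:A1}, \ref{prop:B1}, \ref{prop:A2} and~\ref{prop:B2} prove (A) and (B) in all cases.

\emph{Step 1: the real zeros.} By (A), the number of zeros of $x\mapsto A_x(-r)$ modulo $1$ is constant on $(r,t)\in(0,1]\times(0,\infty)$. By Proposition~\ref{prop:A1} it is one. So the zeros form a set $\xi(r,t)+\ZZ$, with $\xi$ smooth.

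By the Enestr\"om--Kakeya argument, $A_1$ has no zero in $|z|\le G(t)/G(2t)$ \cite[Proposition 2.3]{R}. The pairs $(r,t)$ with $r\le G(t)/G(2t)$ form a connected set. It contains all small $r$ for each $t$, and it contains $(1,t)$ for large $t$. We normalize $\xi$ so that $0<\xi<1$ on this set. Since $A_x(-r)\to G(tx)$ uniformly on $0<x\le1$ as $r\to0$, we have $\xi(0^+,t)=0$.

\emph{Step 2: counting all zeros.} By (B), the winding number of $A_x$ on the unit circle is defined and locally constant where $x\notin\xi(1,t)+\ZZ$. It is zero on the connected strip $\xi(1,t)<x<\xi(1,t)+1$, as we see by taking $x=1$ and $t$ large. Since $A_{x-1}=zA_x$, it equals $\lceil\xi(1,t)-x\rceil$ in general.

Fix $t$ and $0<x\le1$. Then $A_x$ has at most $\lceil\xi(1)-x\rceil$ zeros in the open disc, counted with multiplicity. For $x\in\xi(1)+\ZZ$ this follows by increasing $x$ slightly, which preserves the winding number on a smaller zero-free circle. On the other hand, $\xi$ takes on $(0,1)$ each value $x+j<\xi(1)$ with $j\ge0$. This produces $\lceil\xi(1)-x\rceil$ distinct negative zeros. They are therefore simple, and there are no others. Together with (B) this proves (i).

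\emph{Step 3: monotonicity.} Differentiating $A_{\xi(r)}(-r)=0$ gives $\xi'\,\partial_xA=\partial_zA$. By (i) the right side is nonzero. So $\xi'$ has constant sign, which is positive by Step 1. This proves (ii).

The choices $x=1/a$ and $x=1$ give $v_i=\xi^{-1}(i-1+1/a)$ and $u_i=\xi^{-1}(i)$, which interlace strictly. Thus $N(-u_i)$ has sign $(-1)^i$ and $D'(-u_i)$ has sign $(-1)^{i-1}$. Hence $w_i=-N(-u_i)/(u_iD'(-u_i))>0$.
\end{proof}

\section{Root-of-unity averages and the limit $q\to1$}

\begin{corollary}\label{cor:av}
Let $k\ge1$. For odd $d$, the average $W_d$ is real analytic on $(0,1)$. For even $d$, its poles in $(0,1)$ are exactly the zeros of $q\mapsto D(-1)$. If $D(-1)\ne0$, then
\[
\lim_{d\to\infty}W_d(q)=T+\sum_{u_i<1}w_i .
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $D$ can vanish on the unit circle only at $-1$, and then $N(-1)\ne0$. If $D(-1)\neq0$, the $W_d$ are Riemann sums for the mean of $J$ on the circle. The residue theorem evaluates this mean.
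\end{proof}

\begin{theorem}\label{thm:limit}
Let $k\ge1$, $0<r\le1$ and $\beta=1-1/a$. As $q\to1^-$ through values with $D(-r)\ne0$,
\[
T+\sum_{u_i<r}w_i\ \longrightarrow\ r^\beta\,\frac{\sin\pi\beta}{\pi\beta}=\frac{\sin(\pi/a)}\pi\int_0^ru^{-1/a}\,du .
\]
The case $r=1$ is \eqref{eq:double}.
\end{theorem}

\begin{proof}
By \cite[Lemma 4.3]{R}, there is a constant $C_k>0$ such that
\begin{equation}\label{eq:asym}
L(1+s)=C_k\,s^{(k-3)/4}e^{-\pi\sqrt{2ks/3}}\bigl(1+O(|s|^{-1/2})\bigr)\qquad(|s|\to\infty,\ |\arg s|\le3\pi/4).
\end{equation}
By Theorem~\ref{thm:H}, $|L(1+s)|$ is therefore comparable to $(1+|s|)^{(k-3)/4}e^{-\pi\re\sqrt{2ks/3}}$ throughout $\re s\ge0$.

The sum in the theorem is the mean of $J$ on $|z|=r$. Write $z=e^{-u}$ with $u=b+i\theta$ and $b=-\log r$. By symmetry take $0\le\theta\le\pi$. For $n\ne0,-1$ we have $\re\sqrt{u+2\pi in}-\re\sqrt u\gg\sqrt{|n|}$. Hence \eqref{eq:poisson} gives, uniformly as $t\to0$,
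\begin{equation}\label{eq:JR}
J(e^{-u})=e^{-\beta u}\,\frac{1+e^{-2\pi i/a}R+o(1)}{1+R+o(1)},\qquad R=\frac{L(1+(u-2\pi i)/t)}{L(1+u/t)} .
\end{equation}
Moreover $|R|\le Ce^{-c(\pi-\theta)/\sqrt t}$ with constants $C,c>0$. For a fixed large $M$, it follows that $J$ is uniformly bounded where $\pi-\theta\ge M\sqrt t$. Also $J\to e^{-\beta u}$ for each $\theta<\pi$. By dominated convergence, this part of the circle and its reflection contribute $r^\beta\sin(\pi\beta)/(\pi\beta)$ in the limit.

On the remaining arc put $u=b+i\pi+\zeta\sqrt t$, with $\zeta\in[-iM,iM]$. By \eqref{eq:asym}, formula \eqref{eq:JR} holds locally uniformly for complex $\zeta$, and $R=R_te^{ic'\zeta}(1+o(1))$. Here $|R_t|=1$ and $c'$ is a nonzero real constant. Pass to a subsequence along which $R_t$ converges. The limiting denominator in \eqref{eq:JR} has only simple real zeros. By Hurwitz's theorem, near the segment $J$ is the sum of a uniformly bounded function and at most one term $c_t/(\zeta-\zeta_t)$, with $c_t$ bounded and $\zeta_t\to0$. The point $\zeta_t$ is not on the segment, so the integral of this term along the segment is bounded. Thus the arc contributes $O(\sqrt t)$ to the mean.
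\end{proof}

\section{Further remarks and open questions}
The global form of the interlacing theorem characterizes the cube.

\begin{proposition}\label{prop:sharp}
If $k\ne3$ and $q$ is sufficiently close to $1$, then the meromorphic function $D$ has a zero outside $(-\infty,0)$.
\end{proposition}

\begin{proof}
Write $\Phi(x)^k=\sum f_nx^n$ and $Q=e^{-t}$. Then $D(z)=\sum_{n\ge1}f_{n-1}Q^n/(1-zQ^n)$. So the product of $D$ and $\Pi(z)=\prod_{f_{n-1}\ne0}(1-zQ^n)$ is entire of order zero. If all zeros of $D$ are negative, it follows that $D=D(0)\prod_i(1+z/u_i)/\Pi(z)$. The Toeplitz matrix $(G(t(i-j+1)))_{i,j}$ then has nonnegative minors \cite[Chapter 8]{Ka}. If this happened along a sequence $t\to0$, continuity would make $G$ a P\'olya frequency function. By \cite[Proposition 9.2]{R} this forces $k=3$.
\end{proof}

The proof of Theorem~\ref{thm:main} applies unchanged to real $k\ge2$ and real $a>1$. Two further conclusions of \cite{R} for the cube are not extended here. One is the inequality $W_d>T$ for odd $d$. The other is that, for even $d$, every pole of $W_d$ in $q$ is simple with positive residue. Finally, Theorem~\ref{thm:H} holds in the whole half-plane $\sigma>0$. Does Theorem~\ref{thm:main} hold in the corresponding disc $|z|<q^{-a}$?

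\begin{thebibliography}{99}\small
\bibitem{Ap} T. M. Apostol, \emph{Modular Functions and Dirichlet Series in Number Theory}, 2nd ed., Springer, 1990.
\bibitem{Gl} M. L. Glasser, Some integrals of the Dedekind $\eta$-function, \emph{J. Math. Anal. Appl.} 354 (2009).
\bibitem{Hu} J. I. Hutchinson, On a remarkable class of entire functions, \emph{Trans. Amer. Math. Soc.} 25 (1923).
\bibitem{Ja} A. J. E. M. Janssen, Zak transforms with few zeros and the tie, in \emph{Advances in Gabor Analysis}, Birkh\"auser, 2003.
\bibitem{Ka} S. Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.
\bibitem{Kl} T. Kloos, Zeros of the Zak transform of totally positive functions, arXiv:1411.1539.
\bibitem{KS} T. Kloos and J. St\"ockler, Zak transforms and Gabor frames of totally positive functions and exponential B-splines, arXiv:1311.7359.
\bibitem{Le} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, American Mathematical Society, 1980.
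\bibitem{R} K. Srinivasa Raghava, Dedekind eta powers and interlacing in Lambert series quotients, arXiv:2609.22346.
\bibitem{SZ} W. Sun and W. Zhou, Frame sets and zeros of Zak transforms of extended Gaussians, arXiv:2602.06641.
\bibitem{VU} O. L. Vinogradov and A. Yu. Ulitskaya, Zeros of the Zak transform of averaged totally positive functions, \emph{J. Approx. Theory} 222 (2017).
\end{thebibliography}
\end{document}
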